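\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathbb I}
\newcommand{\me}{\mathcal E}
\newcommand{\md}{\mathcal D}
\newcommand{\mk}{\mathcal K}
\newcommand{\mpp}{\mathcal P}
\newcommand{\ml}{\mathcal L}
\newcommand{\mb}{\mathcal B}
\newcommand{\mq}{\mathcal Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title[The two-phase fluid model with large data]{Large-time behavior of the two-phase fluid model with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

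\begin{abstract}
We consider the isothermal Euler equations coupled by a drag force to the isentropic Navier-Stokes equations on the torus. Choi proved exponential relaxation for classical solutions with bounded densities, bounded velocities and small energy. We remove the last two assumptions and replace the first by a critical integrability condition. In three dimensions, for $\gamma>31/24$, every finite energy weak solution relaxes at a rate governed by the $L^{3/2,\infty}$-norm of the Euler density. In two dimensions the relaxation is exponential for all $\gamma>1$ with no further assumption. We also construct three-dimensional weak solutions, with vacuum in the viscous phase, which show that the rate is optimal and that the condition on the Euler density cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the relaxation of large solutions to the two-phase fluid model
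\begin{equation}\label{sys}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad x\in\T^d,\quad t>0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho=-\rho(u-v),\\
&\pa_tn+\nabla\cdot(nv)=0,\\
&\pa_t(nv)+\nabla\cdot(nv\otimes v)+\nabla n^\gamma+Lv=\rho(u-v),
\end{aligned}
\end{equation}
where $\T^d=\R^d/\mathbb Z^d$ and $d=2,3$. The pairs $(\rho,u)$ and $(n,v)$ are the densities and velocities of the inviscid and the viscous phase. We assume $\gamma>1$ and
\[
Lv=-\mu\Delta v-(\mu+\lambda)\nabla(\nabla\cdot v),\qquad \mu>0,\quad \nu:=2\mu+\lambda>0.
\]

\subsection{Earlier work}
Choi \cite{Choi} obtained \eqref{sys} formally from a kinetic-fluid system and constructed global classical solutions for small $H^s$ data, $s>5/2$. His large-time result \cite[Theorem 1.2]{Choi} concerns the functional
\[
\ml=\int\Big(\rho|u-m_c|^2+n|v-j_c|^2+(\rho-\rho_c)^2+(n-n_c)^2\Big)dx+|m_c-j_c|^2,
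\]
where $\rho_c=\int\rho$, $n_c=\int n$, $m_c=\rho_c^{-1}\int\rho u$ and $j_c=n_c^{-1}\int nv$. It states that $\ml$ decays exponentially along a global classical solution on $\T^3$ provided that
\begin{enumerate}
\item[(i)] $0\le\rho\le\bar\rho$, $0\le n\le\bar n$, and $\rho_c,n_c>0$;
\item[(ii)] $u,v\in L^\infty(\T^3\times\R_+)$;
\item[(iii)] the initial energy is sufficiently small.
\end{enumerate}
Later work on \eqref{sys} covers optimal decay in $\R^3$ \cite{WZZ}, bounded domains \cite{Jung}, critical Besov spaces \cite{LS} and the low Mach number limit \cite{LNZZ}. The global solutions in these papers are small perturbations of equilibrium.

More is known for the Navier-Stokes equations alone. In bounded domains, Fang, Zi and Zhang \cite{FZZ} proved exponential decay of weak solutions with bounded density. Peng and Shi \cite{PS} removed that bound in the Lions-Feireisl range $\gamma>3/2$; see \cite{KPX,SX} for potential forces. Below $3/2$, existence of weak solutions has recently been reported by Hong, Peng and Zhu \cite{HPZ} for $\gamma>4/3$ on $\T^3$; see also \cite{LZ} for $\R^3$. We do not use these existence results.

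\subsection{Main results}
We call $(\rho,u,n,v)$, with $\rho,n\ge0$, a \emph{finite energy weak solution} if the following three conditions hold. First,
\[
\rho\ln\rho,\ \rho|u|^2,\ n^\gamma,\ n|v|^2\in L^\infty(\R_+;L^1),\qquad v\in L^2(0,T;H^1),\qquad \rho|u-v|^2\in L^1(0,T;L^1)
\]
for all $T>0$. Second, \eqref{sys} holds in the sense of distributions, and so does
\begin{equation}\label{ren}
\pa_tb(n)+\nabla\cdot(b(n)v)=(b(n)-nb'(n))\nabla\cdot v
\end{equation}
for every $b\in C^1([0,\infty))$ that is constant for large arguments. Third,
\begin{equation}\label{ei}
\me(t)+\int_s^t\md\,d\tau\le\me(s)\qquad\text{for a.e. }0<s<t.
\end{equation}
Here $\me=\mk+\mpp_\rho+\mpp_n$, with
\begin{gather*}
\mk=\frac12\int\big(\rho|u-w_c|^2+n|v-w_c|^2\big),\qquad \mpp_\rho=\int H_1(\rho|\rho_c),\qquad \mpp_n=\int H_\gamma(n|n_c),\\
H_1(s|a)=s\ln\frac sa-s+a,\qquad H_\gamma(s|a)=\frac{s^\gamma-a^\gamma-\gamma a^{\gamma-1}(s-a)}{\gamma-1},\\
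\md=\mathfrak a(v)+\int\rho|u-v|^2,\qquad \mathfrak a(v)=\int\big(\mu|\nabla v|^2+(\mu+\lambda)|\nabla\cdot v|^2\big)\ge\min\{\mu,\nu\}\|\nabla v\|_{L^2}^2.
\end{gather*}
The masses and the mean velocity $w_c=(\rho_c+n_c)^{-1}\int(\rho u+nv)$ are conserved, so $\me$ differs from the total energy by a constant. One of the two masses may vanish, and the corresponding terms are then omitted. We identify $\me$ with its right-continuous nonincreasing representative and write $\me_0=\me(0)$. Global classical solutions belong to this class.

\begin{theorem}\label{thm1}
Let $(\rho,u,n,v)$ be a finite energy weak solution of \eqref{sys}. For integers $j\ge0$ define $A_j\in[1,\infty]$ by
\[
A_j=\begin{cases}
1,& d=2,\ \gamma>1,\\[2pt]
1+\int_j^{j+1}\|\rho\|_{L^{3/2,\infty}}\,dt,& d=3,\ \gamma>31/24,\\[3pt]
1+\int_j^{j+1}\big(\|\rho\|_{L^{3/2,\infty}}+\|n\|_{L^q}\big)\,dt,& d=3,\ 1<\gamma\le31/24,
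\end{cases}
\]
where $q>3/2$ is fixed. Then
\[
\me(t)\le\me_0\exp\Big(-c\sum_{0\le j\le t-1}\frac1{A_j}\Big),\qquad t\ge0.
\]
The constant $c>0$ depends only on $\mu,\lambda,\gamma,q,\rho_c,n_c$ and an upper bound for $\me_0$. In particular, $\me$ decays exponentially if $\sup_jA_j<\infty$, and it tends to zero if $\sum_j1/A_j=\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Let $d=3$ and $\gamma>1$. Every global classical solution satisfying {\rm(i)} obeys $\ml(t)\le C\ml(0)e^{-ct}$, where $C,c>0$ depend only on $\mu,\lambda,\gamma,\rho_c,n_c,\bar\rho,\bar n$.
\end{corollary}

Thus (ii) and (iii) are unnecessary. Global classical solutions of arbitrarily large energy do exist: for constant densities and velocities of the form $(f(x_3,t),0,0)$, the system is linear.

The argument of \cite{Choi} tests the momentum equations with $\nabla\Delta^{-1}(\rho-\rho_c)$ and $\nabla\Delta^{-1}(n-n_c)$, and uses (i)--(iii) to bound the convective terms. For the Euler phase we use instead the displacement of the optimal transport to the uniform density. The convective terms are then bounded on one side by the kinetic energy. This computation is a form of the second-derivative estimate for the Wasserstein distance used by Carrillo, Choi and Tse \cite{CCT} for damped Euler equations. The gain of integrability it yields is the one in Serre's compensated integrability \cite{Serre}.

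In the viscous phase we apply the same computation to a mollified density plus a large constant, chosen to balance the viscous stress. This gives a Morrey bound on $n$ for $\gamma>31/24$. We then use the commutator structure of the Lions-Feireisl theory \cite{Lions,FNP} and a trace inequality of Adams type \cite{Adams}. Bounds of Morrey type have a similar role for stationary flows \cite{PlS}.

It is natural to ask whether the three-dimensional decay is unconditional, as it is in two dimensions. For weak solutions it is not. If $\|\rho(t)\|_{L^{3/2}}\lesssim A(t)$ with $A\ge1$ nondecreasing and $\gamma>31/24$, Theorem \ref{thm1} gives $\me(t)\lesssim\me_0\exp(-c\int_0^tds/A(s))$. Our second result shows that only the constants can be improved.

\begin{theorem}\label{thm2}
Let $d=3$, and let $A:\R\to[1,\infty)$ be smooth and nondecreasing. There is a finite energy weak solution with $n\equiv0$, $\rho_c=1$, $\me_0=3/2$ and $\rho$ smooth and positive, such that
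\[
\|\rho(t)\|_{L^{3/2}}\le C(\mu,\lambda)A(t),\qquad \me(t)\ge\frac1{2e^2}\exp\Big(-\int_0^t\frac{ds}{A(s)}\Big),\qquad t\ge0.
\]
Moreover, $\rho(t)\to1$ in $L^p$ as $t\to\infty$ for every $p<3/2$.
\end{theorem}

If $1/A$ is integrable on $\R_+$, the energy of this solution does not tend to zero. Hence $L^{3/2,\infty}$ cannot be replaced in Theorem \ref{thm1} by any $L^p$ with $p<3/2$.

The solution contains lumps of mass about $V^{-2}$, radius $r$ and large speed $V$. Such a lump has kinetic energy of order one, viscous dissipation $V^2r$, and $L^{3/2}$-norm $(V^2r)^{-1}$. We confine it by a Reynolds stress of small energy, which we then remove by convex integration in the manner of \cite{DS,Fe}.

\begin{remark}
1. Taking $\rho\equiv0$ in Theorem \ref{thm1} shows that every finite energy weak solution of the isentropic Navier-Stokes equations on $\T^3$ decays exponentially when $\gamma>31/24$. This range includes $\gamma=7/5$ and $\gamma=4/3$.

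2. Theorem \ref{thm1} applies to a given solution and makes no assertion of existence. The solutions in Theorem \ref{thm2} are not classical and have $n_c=0$. We do not know whether the condition on $\rho$ is needed for classical solutions, or when $n_c>0$. Nor do we know whether the condition on $n$ is needed for $\gamma\le31/24$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec2} collects the tools. Section \ref{sec3} contains the estimates of the densities, and Section \ref{sec4} proves Theorem \ref{thm1} and Corollary \ref{cor}. Theorem \ref{thm2} is proved in Section \ref{sec5}, except for the convex integration step, which is in Appendix \ref{app}.

An integral without a domain is taken over $\T^d$, and functions on $\T^d$ are extended periodically. We write $\|f\|_{L^2(n)}^2=\int n|f|^2$, and $\Id$ is the identity matrix. Inequalities between symmetric matrices are meant in the sense of quadratic forms. We fix a smooth radial $\eta\ge0$ of unit integral, supported in $B_1$ and positive on $\overline{B_{1/2}}$. We denote by $\eta_r$ the periodization of $r^{-d}\eta(\cdot/r)$. Let $\Delta G=\delta_0-1$ on $\T^d$ and $G_r=G*\eta_r$, with $G_0=G$. Then
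\begin{equation}\label{green}
|\nabla^kG_r(z)|\le C(r+|z|)^{2-d-k},\qquad k=1,2,\quad 0\le r\le\tfrac14,\quad 0\ne z\in[-\tfrac12,\tfrac12]^d.
\end{equation}

\section{Preliminaries}\label{sec2}

We begin with known facts on periodic optimal transport.

\begin{lemma}\label{lemMA}
Let $\varrho>0$ be smooth on $\T^d$, with mean $\varrho_c$. There is a unique smooth periodic $\phi$ of mean zero such that
\[
\Id+\nabla^2\phi>0,\qquad \det(\Id+\nabla^2\phi)=\varrho/\varrho_c.
\]
It satisfies $\int\varrho|\nabla\phi|^2\le C\int H_1(\varrho|\varrho_c)$, with $C$ depending only on $d$.
\end{lemma}

Existence, uniqueness and smoothness are proved in \cite{CE}, using Caffarelli's regularity theory. There it is also shown that $x+\nabla\phi$ is the optimal map from $\varrho/\varrho_c$ to the Lebesgue measure. The last bound is then Talagrand's inequality, which follows from the logarithmic Sobolev inequality on $\T^d$ by \cite{OV}. If $\varrho$ depends smoothly on $t$, so does $\phi$, by the implicit function theorem.

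\begin{lemma}\label{lemvir}
Let $\varrho>0$, $m$, $\Pi$, $P$, $f$ be smooth and satisfy
\[
\pa_t\varrho+\nabla\cdot m=0,\qquad \pa_tm+\nabla\cdot\Pi+\nabla P=f,\qquad \Pi\ge m\otimes m/\varrho.
\]
Let $\phi(t)$ be associated with $\varrho(t)$ by Lemma \ref{lemMA}. Then
\[
\frac d{dt}\int m\cdot\nabla\phi\ge\int\big(P\Delta\phi+f\cdot\nabla\phi-\tr\Pi\big).
\]
\end{lemma}

\begin{proof}
Put $\mathsf M=\Id+\nabla^2\phi$. Its cofactor matrix $\varrho\mathsf M^{-1}/\varrho_c$ is divergence free. Differentiating the Monge-Amp\`ere equation in time therefore gives $\nabla\cdot(\varrho\mathsf M^{-1}\nabla\phi_t)=-\nabla\cdot m$. Hence
\[
Y:=\int\varrho\,\mathsf M^{-1}\nabla\phi_t\cdot\nabla\phi_t=-\int m\cdot\nabla\phi_t\le Y^{1/2}\Big(\int\frac{\mathsf Mm\cdot m}\varrho\Big)^{1/2},
\]
so that $Y\le\int\Pi:\mathsf M$. The assertion follows from
\[
\frac d{dt}\int m\cdot\nabla\phi=\int\big(\Pi:(\mathsf M-\Id)+P\Delta\phi+f\cdot\nabla\phi\big)-Y.\qedhere
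\]
\end{proof}

Next we introduce
\begin{gather*}
[n]_\alpha=\sup_{x,\ 0<r\le1}r^{-\alpha}\int_{B_r(x)}n,\\
\mathcal Ig(x)=\int_{B_1}\frac{|g(x+z)|}{|z|^{d-1}}\,dz,\qquad \mathcal Jv(x)=\int_{B_1}\frac{|v(x+z)-v(x)|}{|z|^d}\,dz.
\end{gather*}
With $v_c=\int v$, we have $|v-v_c|\le\mathcal Jv$.

\begin{lemma}\label{lemtr}
If $d-2<\alpha\le d$, then
\[
\|\mathcal Ig\|_{L^2(n)}\le C_\alpha[n]_\alpha^{1/2}\|g\|_{L^2},\qquad \|\mathcal Jv\|_{L^2(n)}\le C_\alpha[n]_\alpha^{1/2}\|\nabla v\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A_sg(x)$ be the mean of $|g|$ on $B_s(x)$. By Jensen's inequality and Fubini's theorem,
\[
\|\mathcal A_sg\|^2_{L^2(n)}\le\int|g|^2\mathcal A_sn\le Cs^{\alpha-d}[n]_\alpha\|g\|_{L^2}^2.
\]
With sums over $s=1,\frac12,\frac14,\dots$, we have almost everywhere
\[
\mathcal Ig\le C\sum_ss\,\mathcal A_sg,\qquad \mathcal Jv\le C\sum_ss\int_0^1\mathcal A_{\tau s}(\nabla v)\,d\tau.
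\]
Since $(\alpha-d)/2>-1$, the sums and the integral converge in $L^2(n)$ and give the stated bounds.
\end{proof}

\section{Estimates of the densities}\label{sec3}

In this section and the next, $(\rho,u,n,v)$ is a finite energy weak solution. After a Galilean transformation we may assume $w_c=0$. We fix $I=(j,j+1)$. Constants depend only on the quantities listed in Theorem \ref{thm1} and on the Morrey exponent $\alpha$. We let $\chi\in C_c^\infty(I)$ be the translate of a fixed nonnegative function with $\int\chi^2dt=1$.

\subsection{The inviscid phase}

\begin{proposition}\label{propE}
We have $\int_I\chi^2\mpp_\rho\,dt\le C\int_I(\mk+\md)\,dt$, with $C$ depending only on $d$.
\end{proposition}

\begin{proof}
Assume $\rho_c>0$. Let a superscript $\e$ denote convolution with a mollifier of small radius $\e$ in $t$ and with the heat kernel at time $\e$ in $x$. Put
\[
\varrho=P=\rho^\e>0,\qquad m=(\rho u)^\e,\qquad \Pi=(\rho u\otimes u)^\e,\qquad f=-(\rho(u-v))^\e.
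\]
The Cauchy-Schwarz inequality gives $\Pi\ge m\otimes m/\varrho$ and $|f|^2/\varrho\le(\rho|u-v|^2)^\e$. Thus Lemma \ref{lemvir} applies near the support of $\chi$. Since $\Delta\phi\ge\ln\det(\Id+\nabla^2\phi)$,
\[
\int P\Delta\phi\ge\int\varrho\ln\frac\varrho{\varrho_c}=:S(t).
\]
Also $\int\varrho|\nabla\phi|^2\le CS$ by Lemma \ref{lemMA}. Multiply the inequality of Lemma \ref{lemvir} by $\chi^2$ and integrate in time. We obtain
\[
\int_I\chi^2S\,dt\le2\int_I\chi^2\mk^\e dt+C\int_I\chi S^{1/2}\big(\mk^\e+\md^\e\big)^{1/2}dt.
\]
We absorb $S$ by Young's inequality and let $\e\to0$, using Fatou's lemma.
\end{proof}

\subsection{The viscous phase}
We assume $n_c>0$ here. Note that $\int n^\gamma=(\gamma-1)\mpp_n+n_c^\gamma\le C$.

\begin{proposition}\label{propM}
Let $d=3$, $\gamma>31/24$ and $\beta=\gamma+\frac13$. For $1<\alpha<3-\frac{13}{4\beta}$ we have $\int_I[n]_\alpha\,dt\le C$.
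\end{proposition}

The range of $\alpha$ is nonempty exactly when $\gamma>31/24$.

\begin{proof}
Fix $0<r\le1/4$ and set $k=r^{-3/4}$. Let a superscript $*$ denote convolution with $\eta_r$ in $x$ and with a mollifier of radius $\e$ in $t$. We apply Lemma \ref{lemvir} to
\[
\varrho=k+n^*,\quad m=(nv)^*,\quad \Pi=(nv\otimes v)^*,\quad P=(n^\gamma)^*,\quad f=(\rho(u-v))^*-Lv^*.
\]

\noindent$\diamond$ Estimate of $\phi$: The arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
\Delta\phi\ge3\Big(\frac{k+n^*}{k+n_c}\Big)^{1/3}-3\ge-\frac{3n_c}k.
\end{equation}
As $\Delta\phi$ has mean zero, $\|\Delta\phi\|_{L^1}\le6n_c/k$.

By convexity, $(\nabla\phi(x+z)-\nabla\phi(x))\cdot z\ge-|z|^2$. So if $|z|\le s\le1$ and $z$ makes an angle at most $\pi/3$ with $\nabla\phi(x)$, then $|\nabla\phi(x+z)|\ge\frac12|\nabla\phi(x)|-s$. We average over such $z$ and use $\nabla\phi=\nabla G*\Delta\phi$ with \eqref{green}:
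\[
|\nabla\phi(x)|\le2s+Cs^{-3}\int_{B_s(x)}|\nabla\phi|\le2s+Cs^{-2}\|\Delta\phi\|_{L^1}.
\]
The choice $s=k^{-1/3}$ gives $\|\nabla\phi\|_{L^\infty}\le Ck^{-1/3}$. Consequently
\[
\|\eta_r*\Delta\phi\|_{L^2}^2\le\|\Delta\phi\|_{L^1}\|\nabla\eta_r\|_{L^1}\|\nabla\phi\|_{L^\infty}\le Ck^{-4/3}r^{-1}=C.
\]

\noindent$\diamond$ Estimate of $\eta_r*n$: We have $\int Lv^*\cdot\nabla\phi=\nu\int(\nabla\cdot v^*)\Delta\phi$. We move $\eta_r$ onto $\Delta\phi$ and use the last bound. We also use $\|\rho(u-v)\|_{L^1}\le(\rho_c\md)^{1/2}$. Together these show that $|\int f\cdot\nabla\phi|$ is at most the time mollification of $C\md^{1/2}$. The quantities $\int\tr\Pi$, $\int P$ and $|\int m\cdot\nabla\phi|$ are bounded by $C$. Finally, \eqref{amgm} and $P\ge(n^*)^\gamma$ imply
\[
\int P\Delta\phi\ge ck^{-1/3}\int(n^*)^\beta-C.
\]
We integrate the inequality of Lemma \ref{lemvir} against a cutoff in $C_c^\infty(I;[0,1])$ of total variation at most $2$. Then we let $\e\to0$ and let the cutoff increase to $1$. Since $\int_I\md\,dt\le\me_0$, we find
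\begin{equation}\label{gain}
\int_I\|\eta_r*n\|_{L^\beta}^\beta\,dt\le Ck^{1/3}=Cr^{-1/4}.
\end{equation}

On $B_{r/4}(x)$ we have $\eta_r*n\ge cr^{-3}\int_{B_{r/4}(x)}n$. Therefore \eqref{gain} gives
\[
\int_I\sup_x\Big(\int_{B_{r/4}(x)}n\Big)dt\le Cr^{3-3/\beta}\int_I\|\eta_r*n\|_{L^\beta}\,dt\le Cr^{3-\frac{13}{4\beta}}.
\]
We multiply by $r^{-\alpha}$ and sum over dyadic $r$. Balls of radius larger than $1/16$ contribute at most $Cn_c$.
\end{proof}

\begin{proposition}\label{propN}
For $\gamma>1$ and $d-2<\alpha\le d$,
\[
\int_I\chi^2\mpp_n\,dt\le C\int_I\me^{1/2}\Big(\mk^{1/2}+(1+[n]_\alpha)^{1/2}\md^{1/2}\Big)dt.
\]
The constant depends on $\me_0$ only through an upper bound for $\int n^\gamma$.
\end{proposition}

\begin{proof}
Fix a nondecreasing $C^1$ function $b$, constant for large arguments, with $b(s)\le s$ everywhere and $b(s)=s$ on $[0,2n_c]$. Set $b_c(t)=\int b(n)$ and $\psi=\nabla G_\e*b(n)$. By \eqref{ren}, $\psi$ is $H^1$ in time with values in $C^1(\T^d)$, so it is an admissible test function. Since $\psi$ is a gradient,
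\begin{equation}\label{test}
\begin{aligned}
\int n^\gamma(\eta_\e*b(n)-b_c)={}&\frac d{dt}\int nv\cdot\psi-\int nv\cdot(\pa_t\psi+v\cdot\nabla\psi)\\
&+\nu\int(\nabla\cdot v)(\nabla\cdot\psi)-\int\rho(u-v)\cdot\psi.
\end{aligned}
\end{equation}

\noindent$\diamond$ Estimate of $\psi$: We have $|b(s)-n_c|^2\le CH_\gamma(s|n_c)$. Hence $\|\psi\|_{H^1}^2\le C\mpp_n$, and also $\|\psi\|_{L^\infty}\le C$. The mass of $\rho$ on $\{\rho>2\rho_c\}$ is at most $C\mpp_\rho$, and that of $n$ on $\{n>2n_c\}$ is at most $C\mpp_n$. It follows that
\[
\|\psi\|^2_{L^2(\rho)}+\|\psi\|^2_{L^2(n)}+\|\nabla\cdot\psi\|_{L^2}^2\le C\me.
\]
Equation \eqref{ren} also gives
\[
(\pa_t\psi+v\cdot\nabla\psi)(x)=\int\nabla^2G_\e(x-y)\big(v(x)-v(y)\big)b(n(y))\,dy+\nabla G_\e*\big((b(n)-nb'(n))\nabla\cdot v\big)(x).
\]
By \eqref{green} this is bounded by $C(\mathcal Jv+\mathcal I(\nabla\cdot v))$, uniformly in $\e$. By Lemma \ref{lemtr}, its $L^2(n)$-norm is at most $C([n]_\alpha\md)^{1/2}$.

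We now multiply \eqref{test} by $\chi^2$ and integrate in time. The right side is bounded by the right side of the proposition. As $\e\to0$, the left side tends to $\int_I\chi^2\int n^\gamma(b(n)-b_c)\,dx\,dt$, by dominated convergence.

\noindent$\diamond$ Lower bound for the pressure term: Choose $s_0\ge2n_c$ with $s_0^{1-\gamma}\int n^\gamma\le n_c/2$. At least half of the mass lies in $\{n\le s_0\}$, where $b(n)\ge2n_cn/s_0$. Thus $n_c^2/s_0\le b_c\le n_c$. For $a$ in this interval and all $s\ge0$,
\[
(s^\gamma-a^\gamma)(b(s)-a)\ge cH_\gamma(s|a).
\]
Indeed, both sides are comparable to $(s-a)^2$ for $s\le2n_c$, and to $s^\gamma$ for $s\ge2n_c$. Therefore
\[
\int n^\gamma(b(n)-b_c)=\int(n^\gamma-b_c^\gamma)(b(n)-b_c)\ge c\int H_\gamma(n|b_c)=c\big(\mpp_n+H_\gamma(n_c|b_c)\big)\ge c\mpp_n.\qedhere
\]
\end{proof}

\section{Large-time behavior}\label{sec4}

We first fix the Morrey exponent. If $d=2$, take $\alpha=2-2/\gamma$, so that $[n]_\alpha\le C\|n\|_{L^\gamma}\le C$. If $d=3$ and $\gamma>31/24$, take $\alpha$ as in Proposition \ref{propM}. In the remaining case take $\alpha=3-3/q$, so that $[n]_\alpha\le C\|n\|_{L^q}$. Set
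\[
\Lambda=1+[n]_\alpha\quad(d=2),\qquad \Lambda=1+[n]_\alpha+\|\rho\|_{L^{3/2,\infty}}\quad(d=3).
\]
In every case $\alpha>d-2$ and $\int_I\Lambda\,dt\le CA_j$.

\begin{lemma}\label{lemK}
We have $\mk\le C\Lambda\md$ for almost every $t$.
\end{lemma}

\begin{proof}
Since the total momentum is zero,
\[
2\mk\le\int\big(\rho|u-v_c|^2+n|v-v_c|^2\big)\le2\md+2\int\rho|v-v_c|^2+\|\mathcal Jv\|_{L^2(n)}^2.
\]
Lemma \ref{lemtr} bounds the last term. If $d=3$, H\"older's inequality in Lorentz spaces and the embedding $H^1\subset L^{6,2}$ give
\[
\int\rho|v-v_c|^2\le C\|\rho\|_{L^{3/2,\infty}}\|\nabla v\|_{L^2}^2.
\]
If $d=2$, we use $\rho h\le H_1(\rho|\rho_c)+\rho_ce^h$ with $h=c_0|v-v_c|^2/\|\nabla v\|_{L^2}^2$. For small $c_0$, Trudinger's inequality gives $\int e^h\le C$. Hence $\int\rho|v-v_c|^2\le C(\mpp_\rho+\rho_c)\|\nabla v\|_{L^2}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
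Suppose $A_j<\infty$, and put $M=\me(j)$ and $\delta=\me(j)-\me(j+1)$. Then $\me\le M$ on $I$ and $\int_I\md\,dt\le\delta\le M$. By Lemma \ref{lemK} and the Cauchy-Schwarz inequality,
\[
\int_I\mk^{1/2}dt\le C\int_I(\Lambda\md)^{1/2}dt\le C(A_j\delta)^{1/2},\qquad \int_I\mk\,dt\le C(MA_j\delta)^{1/2}.
\]
Propositions \ref{propE} and \ref{propN} now give
\[
M-\delta=\me(j+1)\le\int_I\chi^2\me\,dt\le C(MA_j\delta)^{1/2}.
\]
Since $\delta\le(MA_j\delta)^{1/2}$, it follows that $M\le CA_j\delta$. Thus $\me(j+1)\le e^{-c/A_j}\me(j)$. This also holds when $A_j=\infty$. Iteration and the monotonicity of $\me$ finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We repeat the proof above with $\alpha=3$. Under (i), both $\Lambda$ and $\int n^\gamma$ are bounded in terms of $\bar\rho$ and $\bar n$, and Proposition \ref{propM} is not needed. So $\me(t)\le C\me_0e^{-ct}$ with constants independent of $\me_0$. Moreover, $\mpp_\rho+\mpp_n$ is comparable to $\|\rho-\rho_c\|_{L^2}^2+\|n-n_c\|_{L^2}^2$, and
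\[
2\mk=\int\big(\rho|u-m_c|^2+n|v-j_c|^2\big)+\frac{\rho_cn_c}{\rho_c+n_c}|m_c-j_c|^2.
\]
Hence $\ml$ is comparable to $\me$.
\end{proof}

\section{Optimality of the decay rate}\label{sec5}

From now on $d=3$ and $n\equiv0$. Let $\rho$ be smooth and positive on $[0,\infty)\times\T^3$, with mean $1$. With $m=\rho u$, the last equation of \eqref{sys} reads $v=v[m]:=(L+\rho)^{-1}m$.

\subsection{Subsolutions}
We call a smooth pair $(m,\Pi)$, with $\Pi$ symmetric and $\int m=0$, a \emph{subsolution} if
\begin{gather}
\pa_t\rho+\nabla\cdot m=0,\qquad \pa_tm+\nabla\cdot\Pi+\nabla\rho=-Lv[m],\label{sub1}\\
\sR:=\Pi-\frac{m\otimes m}\rho>0,\qquad \me_*'+\md_*<0\label{sub2}
\end{gather}
for all $t\ge0$. Here
\[
\me_*=\int\Big(\frac12\tr\Pi+H_1(\rho|1)\Big),\qquad \md_*=\int\big(\tr\Pi-m\cdot v[m]\big).
\]
When $\sR=0$, these two quantities are $\me$ and $\md$. The next lemma is proved in Appendix \ref{app}.

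\begin{lemma}\label{lemCI}
For every subsolution there is a finite energy weak solution $(\rho,u,0,v)$ with the same density $\rho$ and with $\me=\me_*$.
\end{lemma}

For vector fields $g$ of mean zero, set
\[
\mb g=\nabla\Delta^{-1}g+(\nabla\Delta^{-1}g)^T-\nabla^2\Delta^{-2}\nabla\cdot g.
\]
This operator has order $-1$. The matrix $\mb g$ is symmetric, has mean zero, and satisfies $\nabla\cdot\mb g=g$. We fix a smooth radial cutoff $0\le\zeta\le1$, equal to $1$ on $B_1$ and supported in $B_2$.

\begin{lemma}\label{lemray}
Let $g$ and $h$ be smooth in $(t,x)$, with $\int g=0$ and $h\ge3|g|$. There is a smooth matrix field $S\ge0$ with $\nabla\cdot S=g$ and $\|S(t)\|_{L^1}\le C\|h(t)\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $d\xi$ be the normalized measure on the unit sphere, and put
\[
S_1(x)=\int_{\mathbb S^2}\int_0^\infty(h+3g\cdot\xi)(x-s\xi)\,\xi\otimes\xi\,\zeta(s\xi)\,ds\,d\xi.
\]
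Then $S_1\ge0$ and $\|S_1\|_{L^1}\le C\|h\|_{L^1}$. Integration by parts in $s$ gives $\nabla\cdot S_1=g+g_1$, where
\[
g_1(x)=\int_{\mathbb S^2}\int_1^2(h+3g\cdot\xi)(x-s\xi)\,\xi\,\pa_s\big(\zeta(s\xi)\big)\,ds\,d\xi.
\]
The field $g_1$ has mean zero and is a convolution of $(h,g)$ with bounded kernels. Hence $\|\mb g_1\|_{L^\infty}\le C_0\|h\|_{L^1}$. Take $S=S_1-\mb g_1+C_0\|h\|_{L^1}\Id$.
\end{proof}

\subsection{Construction of a slowly decaying subsolution}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix a unit vector $\omega$ with $|\omega\cdot l|\ge c|l|^{-3}$ for all $l\in\mathbb Z^3\setminus\{0\}$. Fix $0\le\theta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\theta(t-j)=1$, and exponents $4/3\le p_j\uparrow3/2$. Define
\[
\kappa(t)=\exp\Big(-\int_0^t\frac{ds}{A(s-2)}\Big),\qquad \theta_j(t)=\kappa(t)\theta(t-j),\quad j\ge0.
\]
Then $\sum_j\theta_j=\kappa$ for $t\ge0$. Two small constants $\delta,\e_0>0$, depending only on $\mu$ and $\lambda$, will be chosen below.

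\smallskip
\noindent$\diamond$ \emph{Step 1: one lump.} Fix $j$. For $R<1/8$ and large $V$ set
\[
r=\frac{\delta\kappa(j)}{A(j-1)V^2},\qquad y=x-tV\omega,
\]
where $y$ is represented in $[-\frac12,\frac12]^3$. Put
\[
\rho_j^\sharp=\theta_jV^{-2}\eta_r(y),\qquad J_j=-\theta_j'V^{-2}\nabla G_r(y).
\]
Since $V^{-2}$ is a fixed multiple of $r$, \eqref{green} gives
\[
\rho_j^\sharp+8|J_j|^2\le\Theta(t)\frac{r^2}{(r^2+|y|^2)^2},\qquad \Theta=C_j\big(\theta_j+(\theta_j')^2\big),
\]
with $C_j$ independent of $R$ and $V$. The confining stress is
\[
Z_j=\Theta(t)\,\zeta(y/R)\,\frac{r^2\Id+y\otimes y}{(r^2+|y|^2)^2}.
\]
Its $L^1$-norm is $O(R)$, uniformly in $V$. We fix $R$ so that $\|Z_j\|_{L^1}\le\e_0e^{-3j}$. In this step $o(1)$ refers to $V\to\infty$, uniformly in $t$. We have
\begin{equation}\label{Z}
Z_j\ge\big(\rho_j^\sharp+8|J_j|^2-o(1)\big)\Id.
\end{equation}

A direct computation shows that $(r^2\Id+y\otimes y)/(r^2+|y|^2)^2$ is divergence free in $\R^3$. Hence $\nabla\cdot Z_j=\Theta(t)\Gamma(y)$, where $\Gamma$ has mean zero and is bounded in every $C^k$ uniformly in $V$. By the choice of $\omega$, the equations
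\[
\omega\cdot\nabla U=\Gamma,\qquad \omega\cdot\nabla W=\nabla\cdot U
\]
have periodic solutions of mean zero with the same uniform bounds. Define
\begin{gather*}
\tilde\rho_j=V^{-2}\big(\Theta W(y)-\theta_j\big),\qquad \tilde m_j=V^{-1}\big(\Theta U(y)-\theta_j\omega\big)-V^{-2}\Theta'\,(\nabla G*W)(y),\\
\rho_j=\rho_j^\sharp+\tilde\rho_j,\qquad m_j=\rho_j^\sharp V\omega+J_j+\tilde m_j,\qquad \Sigma_j=\rho_j^\sharp V^2\omega\otimes\omega+Z_j.
\end{gather*}
Then $\rho_j$ and $m_j$ have mean zero, and $\pa_t\rho_j+\nabla\cdot m_j=0$. Moreover,
\[
g_j:=\pa_tm_j+\nabla\cdot\Sigma_j=\theta_j'V^{-1}\eta_r(y)\omega+\pa_tJ_j+\big(\pa_t\tilde m_j+\Theta\Gamma(y)\big).
\]
The first and last terms are $O(V^{-1})$ in $L^1$. The middle one is $O(V^{-1}\ln V)$ in $L^1$, by \eqref{green}.

Let $\psi_j=V\omega\,\zeta(y/r)$ for $|t-j|<1$, and $\psi_j=0$ otherwise. This field equals $V\omega$ on the support of $\rho_j^\sharp$. Suppose the lump with index $j-1$ has been fixed. Then each of the quantities
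\begin{gather*}
V^{-1},\quad \|\tilde\rho_j\|_{L^\infty},\quad \|\tilde m_j\|_{L^\infty},\quad \|J_j\|_{L^2},\quad \|g_j\|_{L^1},\quad \|\rho_j\|_{L^{p_j}},\\
\|\psi_j\|_{L^2},\quad \int\rho^\sharp_{j-1}|\psi_j|^2,\quad \int\rho_j^\sharp|\psi_{j-1}|^2
\end{gather*}
is $o(1)$; the last two are absent for $j=0$. Here we use
\[
\|J_j\|_{L^2}^2=O(r),\qquad \|\rho_j^\sharp\|_{L^p}=O(r^{3/p-2}),\qquad \|\psi_j\|_{L^2}^2=O(V^2r^3),\qquad \int\rho_j^\sharp\le V^{-2}.
\]
We choose $V=V_j$ inductively so that all these quantities, and the error in \eqref{Z}, are at most $\e_0e^{-3j}$.

\smallskip
\noindent$\diamond$ \emph{Step 2: the drag force.} Put
\[
\rho=1+\sum_j\rho_j,\qquad m=\sum_jm_j,\qquad \rho^\flat=1+\sum_j\tilde\rho_j,\qquad m^\flat=\sum_j(J_j+\tilde m_j).
\]
At each time at most two indices contribute. Write $\e=\e_0e^{-3t}$. From now on the constants in $O(\e)$ depend only on $\mu$ and $\lambda$. We have $\rho\ge\rho^\flat=1+O(\e)\ge1/2$ and $\|m^\flat\|_{L^2}=O(\e)$. Consider
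\[
\mq(\psi)=\mathfrak a(\psi)+\sum_j\int\rho_j^\sharp|V_j\omega-\psi|^2+\int\frac{|m^\flat-\rho^\flat\psi|^2}{\rho^\flat}.
\]
Expanding the squares gives
\[
\mq(\psi)=\mathfrak a(\psi)+\int\big(\rho|\psi|^2-2m\cdot\psi\big)+\kappa+\int\frac{|m^\flat|^2}{\rho^\flat}.
\]
So $v=v[m]$ minimizes $\mq$, and $-\int m\cdot v\le\mq(v)-\kappa$.

For $|t-j|<1$ we have
\[
\mathfrak a(\psi_j)\le\frac{C\delta\kappa(j)}{A(j-1)}\le\frac{Ce\,\delta\kappa(t)}{A(t-2)}=Ce\,\delta|\kappa'(t)|.
\]
We fix $\delta$ small and compare $v$ with $\sum_j\psi_j$. This gives
\begin{equation}\label{Q}
\mq(v)\le\tfrac12|\kappa'|+O(\e).
\end{equation}
In particular, $\|\rho_j^\sharp(V_j\omega-v)\|_{L^1}\le V_j^{-1}\mq(v)^{1/2}=O(\e)$ for $|t-j|<1$. Now
\[
(L+1)v=(1-\rho^\flat)v+m^\flat+\sum_j\rho_j^\sharp(V_j\omega-v),
\]
and $(L+1)^{-1}$ is bounded on $L^1$. For small $\e_0$ we conclude that $\|v\|_{L^1}+\|Lv\|_{L^1}=O(\e)$.

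\smallskip
\noindent$\diamond$ \emph{Step 3: the stress and the energy.} Apply Lemma \ref{lemray} to $g=-Lv-\sum_jg_j$ and $h=3(|g|^2+\e^2)^{1/2}$. It gives $S\ge0$ with $\nabla\cdot S=g$ and $\|S\|_{L^1}=O(\e)$. For any smooth $\ell(t)$, the matrix
\[
\Pi=\sum_j\Sigma_j+S+(\ell+1-\rho)\Id
\]
satisfies \eqref{sub1}. Since $H_1(s|1)\le C|s-1|^{4/3}$, we have $\me_*=\frac12\kappa+\frac32\ell+O(\e)$. We determine $\ell$ by requiring
\[
\me_*=\tfrac12\kappa+e^{-3t},\qquad\text{so that}\qquad \ell=\tfrac23e^{-3t}+O(\e).
\]
By convexity,
\[
\frac{m\otimes m}\rho\le\sum_j\rho_j^\sharp V_j^2\,\omega\otimes\omega+\frac{m^\flat\otimes m^\flat}{\rho^\flat},\qquad \frac{|m^\flat|^2}{\rho^\flat}\le8\sum_j\big(|J_j|^2+|\tilde m_j|^2\big).
\]
Together with \eqref{Z}, this yields $\sR\ge(\ell-O(\e))\Id$. Also $\int\tr\Pi\le2\me_*$, so \eqref{Q} gives
\[
\md_*\le\tfrac12|\kappa'|+2e^{-3t}+O(\e),\qquad\text{while}\qquad -\me_*'=\tfrac12|\kappa'|+3e^{-3t}.
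\]
Thus \eqref{sub2} holds if $\e_0$ is small enough.

Lemma \ref{lemCI} now provides a weak solution with $\me=\frac12\kappa+e^{-3t}$. The lower bound in the theorem follows from $\int_0^tds/A(s-2)\le2+\int_0^tds/A(s)$. For $|t-j|<1$,
\[
\|\rho_j^\sharp\|_{L^{3/2}}=\frac{C\theta_jA(j-1)}{\delta\kappa(j)}\le CA(t),
\]
which gives the bound on $\rho$. Finally, $\|\rho_j\|_{L^{p_j}}\le\e_0e^{-3j}$ implies $\rho(t)\to1$ in $L^p$ for all $p<3/2$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lemCI}}\label{app}

Let $(m,\Pi)$ be a subsolution, and let $\mathcal O=(j,j+1)\times\T^3$. We claim that there is a subsolution $(m',\Pi')$, equal to $(m,\Pi)$ outside a compact subset of $\mathcal O$, such that $\int\tr\Pi'=\int\tr\Pi$ for every $t$ and
\begin{equation}\label{step}
\int_{\mathcal O}\tr\sR'\le\frac{14}{15}\int_{\mathcal O}\tr\sR,\qquad \int_{\mathcal O}\frac{|m'-m|^2}\rho\le2\int_{\mathcal O}\tr\sR.
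\end{equation}

\noindent$\diamond$ Choice of the waves: Let $u=m/\rho$, and choose $\tau>0$ with $\sR\ge4\tau\Id$ on $\overline{\mathcal O}$. Divide $\mathcal O$ into small congruent space-time cubes $Q_i$. At the center of $Q_i$, let $\rho_i$ and $u_i$ be the values of $\rho$ and $u$. Let $e_i\ge\frac13\tr\sR$ be the largest eigenvalue of $\sR$ there, with unit eigenvector $\xi_i$. Choose a unit vector $k_i\perp\xi_i$.

Take $a_i\in C_c^\infty(Q_i)$ with $0\le a_i\le(\rho_ie_i/2)^{1/2}$, and with equality in the upper bound outside a small fraction of $Q_i$. If the cubes and this fraction are small enough, then
\begin{equation}\label{amp}
\frac{a_i^2}\rho\,\xi_i\otimes\xi_i\le\frac12\sR+\tau\Id,\qquad 2a_i|u-u_i|\le\frac\tau2,\qquad \sum_i\int_{\mathcal O}\frac{a_i^2}\rho\ge\frac17\int_{\mathcal O}\tr\sR.
\end{equation}
For large $N$ set $w=\sum_iw_i$, where
\[
w_i=\frac1N\nabla\times\Big(a_i\,\xi_i\times k_i\,\sin\big(Nk_i\cdot(x-tu_i)\big)\Big)=a_i\xi_i\cos\big(Nk_i\cdot(x-tu_i)\big)+O(N^{-1}).
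\]
Define
\[
F=\sum_i(\pa_t+u_i\cdot\nabla)w_i+Lv[w],\qquad m'=m+w,\qquad \Pi'=\Pi+\sum_i(u_i\otimes w_i+w_i\otimes u_i)-\mb F.
\]
Each $w_i$ is divergence free and has mean zero. Hence \eqref{sub1} holds for $(m',\Pi')$, and $\int\tr\Pi'=\int\tr\Pi$. In particular $\me_*$ is unchanged.

\noindent$\diamond$ Estimate of the errors: The field $(\pa_t+u_i\cdot\nabla)w_i$ has the same form as $w_i$, with $a_i$ replaced by $(\pa_t+u_i\cdot\nabla)a_i$. Both fields are bounded in $L^\infty$ and are $O(N^{-1})$ in $W^{-1,p}$ for every $p<\infty$, uniformly in $t$. By interpolation they tend to zero in $W^{-1/2,p}$. Elliptic regularity and the Sobolev embedding then show that $v[w]\to0$ uniformly. Since $Lv[w]=w-\rho v[w]$, also $\mb F\to0$ uniformly.

It follows that $\md_*$ changes by $o(1)$ uniformly on $[j,j+1]$. The strict energy inequality in \eqref{sub2} therefore persists for large $N$. Next, by \eqref{amp},
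\[
\sR'=\sR-\frac{w\otimes w}\rho+\sum_i\big((u_i-u)\otimes w_i+w_i\otimes(u_i-u)\big)-\mb F\ge\Big(\frac\tau2-o(1)\Big)\Id\quad\text{on }\mathcal O.
\]
So $(m',\Pi')$ is a subsolution for large $N$. Finally,
\[
\int_{\mathcal O}\tr\sR'=\int_{\mathcal O}\tr\sR-\int_{\mathcal O}\frac{|w|^2}\rho+o(1),\qquad \int_{\mathcal O}\frac{|w|^2}\rho\to\frac12\sum_i\int_{\mathcal O}\frac{a_i^2}\rho\ge\frac1{14}\int_{\mathcal O}\tr\sR.
\]
These relations and $\sR'>0$ give \eqref{step}.

\noindent$\diamond$ Passage to the limit: Apply the claim on every interval $(j,j+1)$ and iterate. We obtain subsolutions $(m^{(l)},\Pi^{(l)})$ with the same $\rho$ and the same $\me_*$. By \eqref{step}, on bounded time intervals $m^{(l)}$ converges in $L^2$ to some $m^\infty$, and $\sR^{(l)}\to0$ in $L^1$. Thus $\Pi^{(l)}\to m^\infty\otimes m^\infty/\rho$ in $L^1$, and $v[m^{(l)}]\to v[m^\infty]$ in $L^2_tH^2_x$.

Put $u=m^\infty/\rho$ and $v=v[m^\infty]$. Then $(\rho,u,0,v)$ solves \eqref{sys} in the sense of distributions, has total momentum zero, and satisfies \eqref{ren} trivially. Along a subsequence the convergences hold for almost every $t$. At such times $\me=\me_*$ and
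\[
\md=\int\big(\rho|u|^2-\rho u\cdot v\big)\le-\me_*'.
\]
This proves \eqref{ei} and completes the proof.\qed

\end{document}
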